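# Exactly Poisson spike counts from calcium imaging data

Claude

*Autonomous unpublished manuscript*

## Abstract

Spikes estimated from calcium imaging are routinely passed to methods designed for true spike counts. The estimation errors are dependent and vary with the unknown spike train, so the guarantees of those methods are lost. We work in the standard autoregressive model with Gaussian noise and show that the errors can be given a prescribed distribution. At every noise level, there is a randomized estimator whose output, for every spike train, is distributed exactly as the true bin counts after independent deletion of spikes and addition of Poisson background. Poisson spike trains therefore yield exactly independent Poisson counts. We determine the attainable deletion and background rates up to a constant factor in the noise variance. Exact Poisson inference, jitter tests, and selective inference by data thinning then apply to imaging data. Finally, with tapered bins and a negligible total variation error, no background is needed once a single spike is detectable by a polylogarithmic margin.

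**Keywords:** Calcium imaging; Comparison of experiments; Data thinning; Poisson–Gaussian noise; Selective inference.

## 1. Introduction

Calcium imaging records many neurons at once, but it shows their spikes only through a slow and noisy fluorescence trace. Most tools for studying neural activity, including Poisson regression, decoding, and tests of synchrony, are formulated for spike counts. The usual practice is to estimate the spikes (Vogelstein and others, 2010; Friedrich and others, 2017; Jewell and Witten, 2018) and then analyze the estimates.

We study this practice in the model

$$
Y_t=c_t+\epsilon_t,\qquad c_t=\gamma c_{t-1}+z_t,\qquad \epsilon_t\overset{\text{i.i.d.}}{\sim}\mathcal N(0,\sigma^2),\qquad t=1,\dots,T. \tag{1.1}
$$

Here $c_0=0$, $z_t\in\mathbb N$ is the number of spikes in frame $t$, and the noise is independent of $z$. Fluorescence is measured in units of the jump caused by one spike. The parameters $\gamma\in(0,1)$ and $\sigma>0$ are known.

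Chen, Jewell and Witten (2021) gave finite-sample selective $p$-values and confidence intervals for individual estimated spikes, allowing real amplitudes $z_t\ge0$. They left open how to carry the uncertainty into a later analysis, in which $z_t$ is Poisson and its rate is the object of interest.

The difficulty is already visible in the unbiased estimate $Y_t-\gamma Y_{t-1}$ of $z_t$. Its errors in adjacent frames are negatively correlated, and rounding it does not produce a Poisson variable. Penalized estimators are more accurate, but their errors also depend on the neighboring spikes.

In this paper, we choose the error distribution first and then construct an estimator that has it. Our target is the output of a faulty electrode, which keeps each spike independently with probability $\eta$ and adds a $\mathrm{Poisson}(b)$ number of false spikes to each time bin. We prove three results.

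1. Every estimator that turns Poisson spike trains into independent Poisson counts acts by independent deletion, independent displacement, and Poisson background (Proposition 1).
2. A faulty electrode can be simulated **exactly**, for **every** spike train and at **every** noise level. For bins of at most $(1-\gamma)^{-2}$ frames, the condition
$$
\sigma^2\log\Big(1+\frac{\eta}{b(1-\eta)}\Big)\le\text{constant}
$$
is sufficient with one universal constant and necessary with another (Theorem 1).
3. With tapered bins, the background can be removed when single spikes are sufficiently detectable, even if individual frames are very noisy (Theorem 2).

Some authors fit firing rates to the fluorescence directly (Ganmor and others, 2016) or sample spikes from a posterior distribution (Pnevmatikakis and others, 2013). These approaches require a model for the spike train. Closest in aim are Wei and others (2020), who fit a zero-inflated gamma distribution to deconvolved traces. They found that a Poisson model fits such traces poorly and gives overconfident decoding. Their description of the errors is empirical.

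Theorem 1 is a comparison of experiments in the sense of Blackwell (1953). Related conversions are known in approximate form. The shifted Poisson approximation treats Gaussian camera noise as extra Poisson counts (Snyder and others, 1993). Peikert (2010) rounds a Gaussian variable to a nearly discrete Gaussian one. Lou, Bresler and Pananjady (2024, 2025) convert between noise models by building a signed kernel and sampling from its positive part, and we use that idea for Theorem 2. An exact conversion from discrete to continuous Laplace noise appears in Hillebrand and others (2026). To our knowledge, no exact conversion to Poisson counts was known even for one count observed in Gaussian noise.

Section 2 defines the target and states the main theorem. Section 3 constructs the estimator, and Section 4 applies it to downstream inference. Section 5 treats tapered bins, and Section 6 discusses limitations. All proofs are in the Appendix.

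Throughout, $\mathbb N=\{0,1,\dots\}$, $\varphi_s$ is the $\mathcal N(0,s^2)$ density, $Z$ is a standard normal variable, and $*$ denotes convolution. Terms in a sum of named distributions are independent. We take $T=Jh$ and divide the frames into consecutive bins $\mathcal B_1,\dots,\mathcal B_J$ of length $h$. The true counts are $N_j=\sum_{t\in\mathcal B_j}z_t$.

## 2. Spike estimators that preserve the Poisson model

### 2.1 Defining the target

An *estimator* is a possibly randomized map from $Y$ to a vector $M\in\mathbb N^J$. We call it *Poisson-preserving* if $M_1,\dots,M_J$ are independent Poisson variables whenever $z_1,\dots,z_T$ are independent Poisson variables with positive means. The output means may depend on the input means in any way. This requirement determines the form of the errors.

**Proposition 1.** *An estimator is Poisson-preserving if and only if there are numbers $b_j\ge0$ and $w_{jt}\ge0$, with $\sum_jw_{jt}\le1$, such that for all $z\in\mathbb N^T$ and $x\in[0,1]^J$,*

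$$
\mathbb E\Big[\prod_jx_j^{M_j}\,\Big|\,z\Big]=e^{\sum_jb_j(x_j-1)}\prod_t\Big\{1+\sum_jw_{jt}(x_j-1)\Big\}^{z_t}. \tag{2.1}
$$

In words, the output is distributed as if each spike in frame $t$ were independently reported in bin $j$ with probability $w_{jt}$, and otherwise lost. Bin $j$ also receives $\mathrm{Poisson}(b_j)$ false spikes.

We focus on the case in which all frames are treated alike and no spike changes its bin. For $\eta\in(0,1]$ and $b\ge0$, an *$(\eta,b)$-estimator* is one for which, given any $z\in\mathbb N^T$,

$$
M_1,\dots,M_J\text{ are independent},\qquad M_j\sim\mathrm{Binomial}(N_j,\eta)+\mathrm{Poisson}(b). \tag{2.2}
$$

This condition involves no model for the spike train. In particular, it allows bursts and arbitrary dependence on past spikes.

### 2.2 When can the target be attained?

Condition (2.2) imposes infinitely many equations on one randomization. Whether they can be met is governed by two numbers,

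$$
a=\frac{b(1-\eta)}{\eta},\qquad s^2=\sigma^2\{4\gamma+h(1-\gamma)^2\}. \tag{2.3}
$$

Thus $a$ is the background rate multiplied by the odds of missing a spike. Let $A(x)=1/(e^{1/x}-1)$.

**Theorem 1.** *Suppose that (1.1) holds and $J\ge2$.*

*(a) An $(\eta,b)$-estimator exists if*

$$
a\ \ge\ \begin{cases}10\,e^{-1/(4s^2)},& s^2\le 0.1,\\ 300\,s^2,& s^2>0.1.\end{cases} \tag{2.4}
$$

*(b) An $(\eta,b)$-estimator exists only if $a\ge\frac14(e^{2/\sigma^2}-1)^{-1}$.*

*(c) Consequently, if $h\le(1-\gamma)^{-2}$, then such an estimator exists when $a\ge A(1550\sigma^2)$ and does not exist when $a<A(\sigma^2/8)$.*

The conditions do not depend on the length of the recording or on the firing rate. Both deletions and background are unavoidable, although either can be made arbitrarily small at the expense of the other. For bins as in (c), the required value of $a$ is of order $\sigma^2$ in strong noise and exponentially small in weak noise.

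For example, take $\gamma=0.98$, $\sigma=0.1$, and $h\le100$. Then $a=0.02$ satisfies (2.4), so we may take $\eta=0.9$ and $b=0.18$. For this $\gamma$, part (c) covers bins of up to 2,500 frames.

## 3. Construction of the estimator

Assume (2.4), and write $q=1-\eta\in(0,1)$. The construction has three steps.

- In Section 3.1, we form estimates of the bin counts with independent Gaussian errors.
- In Section 3.2, we round them so that each error is exactly a Poisson variable minus a geometric variable.
- In Section 3.3, we turn the geometric part into independent deletions.

### 3.1 Independent Gaussian errors

Set $Y_0=0$ and $\tilde X_j=\sum_{t\in\mathcal B_j}(Y_t-\gamma Y_{t-1})$.

**Proposition 2.** *Given $z$, we have $\tilde X\sim\mathcal N(N,\Sigma)$, where $\Sigma$ is a known tridiagonal matrix and $\Sigma\preceq s^2I$.*

Adding an independent $\mathcal N(0,s^2I-\Sigma)$ vector to $\tilde X$ gives

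$$
X\mid z\ \sim\ \mathcal N(N,s^2I). \tag{3.1}
$$

The remaining steps use only (3.1). Theorem 1(a) therefore holds whenever integer counts have an unbiased Gaussian estimate with known covariance at most $s^2I$. This includes higher-order calcium dynamics, correlated noise, overlapping neurons with known and linearly independent footprints, and photon counts with Gaussian read noise.

### 3.2 Rounding to a prescribed error distribution

A *rounding kernel* is a measurable function $\kappa\ge0$ such that $\sum_{n\in\mathbb Z}\kappa(n-x)=1$ for every real $x$. Given $X_j$, we draw an integer $R_j$ that equals $n$ with probability $\kappa(n-X_j)$. Then

$$
\mathbb P(R_j-N_j=n\mid z)=(\kappa*\varphi_s)(n).
$$

Let $\Pi\sim\mathrm{Poisson}(b/\eta)$. Let $\Gamma$ be independent of $\Pi$, with $\mathbb P(\Gamma=k)=\eta q^k$ for $k\in\mathbb N$. Summing over $\Pi$ shows that $\Pi-\Gamma$ has mass function

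$$
P(n)=\eta e^{-b}q^{-n}S(n),\qquad S(n)=\mathbb P\{\mathrm{Poisson}(a)\ge n\},\qquad n\in\mathbb Z. \tag{3.2}
$$

**Proposition 3.** *Under (2.4), there is a rounding kernel $\kappa$ with $(\kappa*\varphi_s)(n)=P(n)$ for every $n\in\mathbb Z$.*

This is the main step. It is possible because the convolution equation needs to hold only at the integers, which leaves enough freedom to make $\kappa$ nonnegative. When $s^2\le0.1$, the kernel simply adds an independent random shift to $X_j$ and takes the nearest integer.

### 3.3 From geometric errors to deletions

Set $M_j=0$ if $R_j\le0$. Otherwise, draw $M_j\sim1+\mathrm{Binomial}(R_j-1,\eta)$.

**Proposition 4.** *If $R_j$ is distributed as $N_j+\Pi-\Gamma$, then $M_j\sim\mathrm{Binomial}(N_j,\eta)+\mathrm{Poisson}(b)$.*

The estimator uses $O(T)$ arithmetic operations and a fixed number of scalar random draws per bin. The kernel depends only on $(s,\eta,b)$.

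As $s\to0$, condition (2.4) allows $b=q=4e^{-1/(8s^2)}$. The best test of $N_j=0$ against $N_j=1$ based on $X_j$, with equal error probabilities, has error $e^{-(1+o(1))/(8s^2)}$. Starting from (3.1), exactness therefore costs nothing in the error exponent.

## 4. Exact tests and confidence intervals downstream

**Proposition 5.** *Let $M$ be the output of an $(\eta,b)$-estimator.*

*(a) Suppose that the $z_t$ are independent $\mathrm{Poisson}(\lambda_t)$ variables, and let $\Lambda_j=\sum_{t\in\mathcal B_j}\lambda_t$. Then the $M_j$ are independent $\mathrm{Poisson}(b+\eta\Lambda_j)$ variables.*

*(b) In the setting of (a), independently draw $M_j'\sim\mathrm{Binomial}(M_j,p)$. For any set $\mathcal S$ of bins selected using $M'$,*

$$
\sum_{j\in\mathcal S}(M_j-M_j')\ \Big|\ M'\ \sim\ \mathrm{Poisson}\Big\{(1-p)\Big(b|\mathcal S|+\eta\sum_{j\in\mathcal S}\Lambda_j\Big)\Big\}.
$$

*(c) Group the bins into fixed windows, and allow the window totals any joint distribution. Suppose that, given these totals, the spikes fall independently and uniformly over the bins of their windows. Then the counts $M$ have the same property.*

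Part (a) gives the exact likelihood of the estimated counts under any model for the rates. Part (b) applies Poisson data thinning (Leiner and others, 2021; Neufeld and others, 2024). Inverting the Poisson distribution gives an interval for $\sum_{j\in\mathcal S}\Lambda_j$ with finite-sample selective coverage, whatever rule produced $\mathcal S$ from $M'$.

Part (c) says that the null hypothesis of the interval jitter test (Amarasingham and others, 2012) is preserved. That test can therefore be run on $M$ without modification. The same statements hold for several neurons whose outputs satisfy (2.2) jointly.

The loss of information is also explicit. Relative to the true count $N_j$, the count $M_j$ carries the fraction $\eta/\{1+a/(q\Lambda_j)\}$ of the Fisher information about $\Lambda_j$. If $\Lambda_j\ge\Lambda>a$, then choosing $q=\sqrt{a/\Lambda}$ makes this fraction at least $1-2\sqrt{a/\Lambda}$.

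## 5. Tapered bins

The obstruction in Theorem 1(b) comes from spikes at the edge of a bin. It remains even when slow decay makes every spike easy to detect. We now avoid it by letting the probability of keeping a spike fall gradually near the edges.

Fix $L\ge\log T$ and $1\le\delta\le h$. For position $i$ within a bin, define

$$
x_i=\frac{\min(i-1,\,h+1-i)}{\delta}-3L,\qquad w_1=0,\qquad w_i=\frac1{1+e^{-x_i}}\quad(2\le i\le h).
$$

Then $w_i\ge1-e^{-L}$ at distance at least $4L\delta$ from the edges. The new target has independent coordinates

$$
M_j\sim\sum_{i=1}^h\mathrm{Binomial}(z_{(j-1)h+i},w_i)+\mathrm{Poisson}(b), \tag{5.1}
$$

which is again of the form (2.1). Let $v=\sigma^2\{1/\delta+h(1-\gamma)^2\}$.

**Theorem 2.** *There is a universal constant $C$ with the following property. Suppose that either*

*(a) $b=0$ and $v\le1/(CL^3)$, or*

*(b) $b\ge C(L+L^2v)$.*

*Then some estimator has, for every $z\in\mathbb N^T$, a distribution within total variation distance $CJe^{-L}$ of (5.1).*

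Taking $L$ to be a multiple of $\log T$ makes the error smaller than any fixed power of $1/T$. The relevant variance is now $v$, which can be far smaller than $\sigma^2$.

To interpret (a), suppose that $\sigma\ge1$. Take $\delta$ to be a large multiple of $\sigma^2L^3$, and take $h$ of order $DL\delta$, so that the taper affects a fraction $O(1/D)$ of the frames. Then (a) holds if the energy of a single spike, $1/\{\sigma^2(1-\gamma^2)\}$, exceeds a multiple of $D^{1/2}L^{7/2}$.

Some such condition is necessary. Suppose that $b=0$, that some $w_i\ge1/2$, and that the error is $\varepsilon$. The estimator then gives a test of no spikes against one spike with size at most $\varepsilon$ and power at least $1/2-\varepsilon$. For small $\varepsilon$, the Neyman–Pearson lemma forces the energy to be at least a multiple of $\log(1/\varepsilon)$.

## 6. Discussion

Our results are theoretical, and we have not evaluated the estimators on data. Three questions remain.

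### 6.1 Sharp constants

The constants in Theorem 1(c) are far apart, and the constant 300 in (2.4) is too large for routine use. The conditions on $\kappa$ in Proposition 3 are linear, so better kernels can be sought by linear programming.

### 6.2 Exactness with tapered bins

Theorem 2 is approximate, and its proof uses an exhaustive search for a pilot estimate. We do not know whether (5.1) can be attained exactly with a background of order $1+v$ and weights bounded away from one.

### 6.3 Unknown parameters

Exactness relies on known $\gamma$ and $\sigma$, Gaussian noise, and a known common spike amplitude. Estimated parameters and variable amplitudes need further work. Also, the selection in Proposition 5(b) may use only $M'$. Hypotheses selected from the raw trace still call for conditional methods such as that of Chen, Jewell and Witten (2021).

## Appendix

### A.1 Proof of Proposition 1

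For $x\in[0,1]^J$, define

$$
F_x(\lambda)=\sum_{z\in\mathbb N^T}\mathbb E\Big[\prod_jx_j^{M_j}\,\Big|\,z\Big]\prod_te^{-\lambda_t}\frac{\lambda_t^{z_t}}{z_t!}.
$$

This function is entire on $\mathbb C^T$, and $|F_x(\lambda)|\le e^{2\|\lambda\|_1}$.

Suppose that the estimator is Poisson-preserving, with output means $\mu_j(\lambda)$. Fix $j$. Write $F_{(k)}$ for $F_x$ when $x_j=1-1/k$ and all other coordinates equal one. For positive $\lambda$, we have $F_{(k)}=e^{-\mu_j/k}$. Hence $F_{(1)}=F_{(k)}^k$ on $\mathbb C^T$ for every $k$.

A zero of $F_{(1)}$ would therefore have infinite order. Since $F_{(1)}$ is not identically zero, it has no zeros. Its logarithm is entire with real part at most $2\|\lambda\|_1$, so it is affine by the Borel–Carathéodory inequality. Thus $\mu_j=b_j+\sum_tw_{jt}\lambda_t$. The coefficients are nonnegative because $\mu_j\ge0$ on the positive orthant.

By independence of the outputs,

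$$
e^{\sum_t\lambda_t}F_x(\lambda)=\exp\Big[\sum_jb_j(x_j-1)+\sum_t\lambda_t\Big\{1+\sum_jw_{jt}(x_j-1)\Big\}\Big].
$$

Comparing Taylor coefficients gives (2.1). Taking $x=0$ and a single spike in frame $t$ gives $\sum_jw_{jt}\le1$. Conversely, (2.1) implies the last display, and hence that the estimator is Poisson-preserving. ∎

### A.2 Proof of Proposition 2

Since $Y_t-\gamma Y_{t-1}=z_t+\epsilon_t-\gamma\epsilon_{t-1}$, with $\epsilon_0=0$, the vector $\tilde X$ is Gaussian with mean $N$ and tridiagonal covariance. For $u\in\mathbb R^J$, set $\ell_t=u_j$ on $\mathcal B_j$ and $\ell_t=0$ outside $\{1,\dots,T\}$. Then

$$
\frac{u^\top\Sigma u}{\sigma^2}\le\sum_{t\in\mathbb Z}(\ell_t-\gamma\ell_{t+1})^2=\gamma\sum_t(\ell_t-\ell_{t+1})^2+(1-\gamma)^2\sum_t\ell_t^2\le\{4\gamma+h(1-\gamma)^2\}\|u\|_2^2 .\qquad∎
$$

### A.3 Proof of Proposition 3 when $s^2\le0.1$

Let $B=\varphi_s*1_{[-1/2,1/2)}$. We will write $P$ as a mixture of translates of $B$. We begin by showing that

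$$
\frac{B(y)^2}{B(y-1)B(y+1)}\ge e^{1/(4s^2)},\qquad \frac{P(n)^2}{P(n-1)P(n+1)}\le\max\Big(2,1+\frac1a\Big). \tag{A.1}
$$

For the first bound, write each product as an integral over $(u,u')\in[-\frac12,\frac12]^2$. Substitute $p=u+u'$ and $d=u'-u$. For fixed $p$, the variable $d$ ranges over $[-r,r]$, where $r=1-|p|\le1$. Both integrands contain the factor $e^{-(2y+p)^2/(4s^2)}$. The bound then follows from

$$
\int_{-r}^re^{-(2+d)^2/(4s^2)}\,\mathrm dd\ \le\ e^{-1/(4s^2)}\int_0^{2r}e^{-t^2/(4s^2)}\,\mathrm dt\ \le\ e^{-1/(4s^2)}\int_{-r}^re^{-d^2/(4s^2)}\,\mathrm dd,
$$

where $t=d+r$ satisfies $2+d\ge1+t$.

For the second bound, (3.2) lets us replace $P$ by $S$. The ratio equals one for $n\le-1$. For $n=0$, it equals $1/(1-e^{-a})\le1+1/a$. For $n\ge0$,

$$
n!\,a^{-n}S(n)=e^{-a}+a\int_0^1x^ne^{-ax}\,\mathrm dx .
$$

This is a moment sequence, so it is log-convex. The ratio is therefore at most $(n+1)/n\le2$ for $n\ge1$.

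Under (2.4), we have $e^{1/(4s^2)}\ge5\max(2,1+1/a)$. By (A.1), for every $y$, the sequence $n\mapsto\log\{B(n-y)/P(n)\}$ has second differences at most $-\log5$.

For each $k\in\mathbb Z$, choose $y=y_k$ so that this sequence takes equal values at $k-1$ and $k+1$. This is possible because $B(k-1-y)/B(k+1-y)$ is continuous in $y$, with limits $\infty$ and $0$. Call the resulting sequence $f_k$. Summing second differences gives

$$
f_k(n)-f_k(k)\le-\tfrac12(n-k)^2\log5 .
$$

Define $H_{nk}=e^{f_k(n)-f_k(k)}$ for $n\ne k$, and $H_{kk}=0$. Every row sum of $H$ is at most $2\sum_{j\ge1}5^{-j^2/2}<0.98$. The map $x\mapsto\mathbf 1-Hx$ is thus a contraction of $[0,1]^{\mathbb Z}$ into itself in the supremum norm. Its fixed point satisfies $x+Hx=\mathbf 1$, which says that

$$
P(n)=\sum_k\pi_kB(n-y_k),\qquad \pi_k=x_ke^{-f_k(k)}\ge0 .
$$

Since $\sum_nB(n-y)=1$ for every $y$, summing over $n$ gives $\sum_k\pi_k=1$. Hence $\kappa(x)=\sum_k\pi_k1_{[-1/2,1/2)}(x-y_k)$ is the required rounding kernel. ∎

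### A.4 Proof of Proposition 3 when $s^2>0.1$

The proof uses two lemmas. The first writes $S$ as a Gaussian mixture on the integers. The second is an exact version of the rounding of Peikert (2010), for a fixed ratio of variances.

**Lemma 1.** *If $r^2\ge0.4$ and $a\ge75r^2$, then there is a function $\nu\ge0$ with $(\nu*\varphi_r)(n)=S(n)$ for all $n\in\mathbb Z$.*

**Lemma 2.** *Let $s^2\ge0.1$ and $\Theta(x)=\sum_{n\in\mathbb Z}\varphi_{2s}(x+n)$. There are rounding kernels $\kappa_u(x)$, jointly continuous in $(u,x)$, with $(\kappa_u*\varphi_s)(n)=\varphi_{2s}(n-u)/\Theta(u)$ for all $n\in\mathbb Z$.*

Apply Lemma 1 with $r=2s$. Multiplying a Gaussian density in $n$ by $q^{-n}$ shifts it and rescales it by a positive factor. So (3.2) gives a nonnegative measure $\mu$ with

$$
P(n)=\int\varphi_{2s}(n-u)\,\mu(\mathrm du),\qquad n\in\mathbb Z .
$$

Summing over $n$ gives $\int\Theta\,\mathrm d\mu=1$. Therefore $\kappa=\int\kappa_u\Theta(u)\,\mu(\mathrm du)$ is a rounding kernel, and $(\kappa*\varphi_s)(n)=P(n)$. ∎

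Both lemmas use a standard inversion of Gaussian smoothing. Suppose that $F$ is entire, is real on $\mathbb R$, and satisfies $|F(x+iy)|\le Ce^{\lambda y^2}$ for some $\lambda<1/(2r^2)$. Then

$$
f(x)=\mathbb EF(x+irZ)\quad\text{is real, and}\quad f*\varphi_r=F . \tag{A.2}
$$

Indeed, $(f*\varphi_r)(x)=\mathbb EF(x+rZ'+irZ)$ for an independent standard normal $Z'$. This equals $F(x)$ by rotational invariance and the mean value property. We also use the identity $\mathbb Ee^{Z^2/4+cZ}=\sqrt2\,e^{c^2}$.

**Proof of Lemma 1.** We construct a signed solution, show that it is positive on $[0,\infty)$, and then repair it on $(-\infty,0)$.

*Step 1: a signed solution.* Let $\mathcal H_\alpha$ be the boundary of the half-strip $\{\operatorname{Re}\theta\ge\alpha,\ |\operatorname{Im}\theta|\le\pi\}$, with its vertical side oriented upward. Put

$$
\psi_u(\theta)=a(e^\theta-1)-\frac{r^2\theta^2}2-u\theta,\qquad k(u)=\frac1{2\pi i}\int_{\mathcal H_\alpha}e^{\psi_u(\theta)}\,\mathrm d\theta .
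$$

The integrand decays doubly exponentially on the horizontal sides. The value $k(u)$ is real and does not depend on $\alpha$. Define

$$
K(u)=\sum_{j\ge0}k(u+j)=\frac1{2\pi i}\int_{\mathcal H_1}\frac{e^{\psi_u(\theta)}}{1-e^{-\theta}}\,\mathrm d\theta .
$$

Convolution with $\varphi_r$ cancels the factor $e^{-r^2\theta^2/2}$. At an integer $n$, the remaining integrand has period $2\pi i$, so the horizontal sides cancel. Substituting $\zeta=e^\theta$ gives

$$
(K*\varphi_r)(n)=\frac1{2\pi i}\oint_{|\zeta|=e}\frac{e^{a(\zeta-1)}\zeta^{-n-1}}{1-1/\zeta}\,\mathrm d\zeta=S(n). \tag{A.3}
$$

*Step 2: $K$ is close to one near the origin.* Moving the contour from $\mathcal H_1$ to $\mathcal H_{-1}$ crosses the pole at zero, whose residue is one. On $\mathcal H_{-1}$, we have $|1-e^{-\theta}|\ge1$. Let $E=5r^2-3a/8+u^2/a$.

On the vertical side, $u\le a/4+u^2/a$ gives

$$
\operatorname{Re}\psi_u\le-(1-e^{-1})a+5r^2+u\le E .
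$$

On the horizontal sides, $\theta=x\pm i\pi$ with $x\ge-1$. There $e^x\ge x^2/3$ and $-ux\le u^2/a+ax^2/4$, so $\operatorname{Re}\psi_u\le E-ax^2/12$. Since $a\ge30$, integration yields

$$
|K(u)-1|\le\Delta e^{u^2/a}\quad(u\in\mathbb R),\qquad \Delta=2e^{5r^2-3a/8}. \tag{A.4}
$$

For $0\le u\le a/2$, the right side is at most $2e^{5r^2-a/8}\le2e^{-1.75}<1/2$.

*Step 3: $K$ is positive on the right.* Let $u\ge a/2$. We have

$$
\operatorname{Im}\psi_u(x+iy)=ae^x\sin y-y(r^2x+u).
$$

On $[-1,\infty)$, the function $(r^2x+u)e^{-x}$ has negative derivative and falls from $e(u-r^2)>a$ to zero. So for $|y|<\pi$, there is a unique $x(y)>-1$ at which it equals $a\sin y/y$. The function $x(y)$ is smooth and even, and it tends to infinity as $|y|\to\pi$. Along this curve, $\psi_u$ is real and even in $y$.

We may deform $\mathcal H_{-1}$ onto the curve. The vertical segments that join the two contours far to the right have $|y|\ge2\pi/3$, so their contribution vanishes. The term containing $x'(y)$ cancels by symmetry, leaving

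$$
k(u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\psi_u(x(y)+iy)}\,\mathrm dy>0 .
$$

For $|y|\le\pi/2$ and $x=x(y)$, we have $(2/\pi)ae^x\le r^2x+u\le ae^x/75+u$. Thus $e^x\le2u/a$, and so $-2u/a\le x\le u/a$. It follows that

$$
\psi_u\ge-a-\frac{r^2x^2}2-ux\ge-\frac{6u^2}a .
$$

Hence $K(u)\ge k(u)\ge\frac12e^{-6u^2/a}$ for $u\ge a/2$. Together with Step 2, this gives

$$
K(u)\ge\tfrac12e^{-u^2/(4r^2)}\qquad(u\ge0). \tag{A.5}
$$

*Step 4: repair on the left.* Let $\nu_0$ equal $K$ on $[0,\infty)$ and one on $(-\infty,0)$. Let $e_n=S(n)-(\nu_0*\varphi_r)(n)$. Using (A.3) for $n\ge1$, and $S(n)=1$ for $n\le0$, we obtain

$$
e_n=\begin{cases}\displaystyle\int_{u<0}\{K(u)-1\}\varphi_r(n-u)\,\mathrm du,&n\ge1,\\[2mm] \displaystyle-\int_{u\ge0}\{K(u)-1\}\varphi_r(n-u)\,\mathrm du,&n\le0.\end{cases}
$$

In both integrals, $(n-u)^2\ge n^2+u^2$. So (A.4) gives $|e_n|\le\Delta e^{-n^2/(2r^2)}$.

The entire function

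$$
F(x)=e^{-x^2/(4r^2)}\sum_{n\in\mathbb Z}e_n\,e^{n^2/(4r^2)}\,\frac{\sin\pi(x-n)}{\pi(x-n)}
$$

satisfies $F(n)=e_n$ and

$$
|F(x+iy)|\le\Delta(1+2\sqrt\pi\,r)\,e^{(y^2-x^2)/(4r^2)+\pi|y|}.
$$

By (A.2), the function $\nu_1(x)=\mathbb EF(x+irZ)$ has $(\nu_1*\varphi_r)(n)=e_n$. Moreover,

$$
|\nu_1(x)|\,e^{x^2/(4r^2)}\le2\sqrt2\,\Delta(1+2\sqrt\pi\,r)e^{\pi^2r^2}\le30\,re^{-13r^2}<\tfrac12 .
$$

By (A.5), $\nu=\nu_0+\nu_1$ is nonnegative, and it has the required convolution. ∎

**Proof of Lemma 2.** Let $B_2=\varphi_{\sqrt2s}*1_{[-1/2,1/2]}$. Its integer translates sum to one on $\mathbb C$. Define the entire function

$$
F(x)=\frac{\varphi_{2s}(x)+\{\Theta(u)-\Theta(x)\}B_2(x)}{\Theta(u)} .
$$

Then $\sum_nF(x+n)=1$ on $\mathbb C$. Since $\Theta$ is even and has period one, $F(n-u)=\varphi_{2s}(n-u)/\Theta(u)$.

We have $|\Theta(x+iy)|\le\Theta(x)e^{y^2/(8s^2)}$ and $|B_2(x+iy)|\le B_2(x)e^{y^2/(4s^2)}$. Thus (A.2) applies with $r=s$. Set $f(x)=\mathbb EF(x+isZ)$ and $\kappa_u(x)=f(x-u)$. The convolution identity follows from (A.2), and $\sum_n\kappa_u(n-x)=1$ by dominated convergence. It remains to show that $f\ge0$.

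The first term of $\Theta(u)f(x)$ is $\mathbb E\varphi_{2s}(x+isZ)=\varphi_{\sqrt3s}(x)$. Poisson summation gives $\Theta(x)=\sum_ke^{-8\pi^2s^2k^2+2\pi ikx}$. The second term therefore has absolute value at most

$$
B_2(x)\sum_{k\ne0}e^{-8\pi^2s^2k^2}\,\mathbb E\big[e^{Z^2/4}(1+e^{-2\pi ksZ})\big]\le4\sqrt2\,B_2(x)\sum_{k\ge1}e^{-4\pi^2s^2k^2}\le0.11\,B_2(x).
$$

Finally, $\varphi_{\sqrt2s}(x-t)/\varphi_{\sqrt3s}(x)\le\sqrt{3/2}\,e^{t^2/(2s^2)}\le4.3$ for $|t|\le1/2$. Hence $B_2\le4.3\,\varphi_{\sqrt3s}$, and the first term dominates. ∎

### A.5 Proof of Proposition 4

Condition on $n=N_j+\Pi$. View $\Gamma$ as the number of failures before the first success in a sequence of $\mathrm{Bernoulli}(\eta)$ trials.

If $R_j=n-\Gamma\le0$, then none of the first $n$ trials succeeds. Otherwise, one success occurs at trial $\Gamma+1$, and $R_j-1$ of the first $n$ trials remain. So $M_j\sim\mathrm{Binomial}(n,\eta)$. Since $\mathrm{Binomial}(\Pi,\eta)$ is $\mathrm{Poisson}(b)$, the result follows. ∎

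### A.6 Proof of Theorem 1

Part (a) follows from Propositions 2–4, using independent draws in different bins.

For (b), consider three spike trains indexed by $n=0,1,2$. Train $n$ has $2-n$ spikes in frame $h$, has $n$ spikes in frame $h+1$, and has no others. Thus $N_2=n$. The three means of $Y$ are equally spaced on a line, and the squared distance between consecutive means is at most

$$
1+(1-\gamma)^2\sum_{k\ge0}\gamma^{2k}=\frac2{1+\gamma}\le2 .
$$

The densities of $Y$ therefore satisfy $p_1^2\le e^{2/\sigma^2}p_0p_2$ pointwise. Let $Q_n(m)$ be the probability that $M_2=m$ under train $n$. For any estimator, the Cauchy–Schwarz inequality gives

$$
Q_1(m)^2\le e^{2/\sigma^2}Q_0(m)Q_2(m). \tag{A.6}
$$

The laws $Q_n$ have the same null sets. Under (2.2), this forces $b>0$ and $q>0$. Then (2.2) gives

$$
Q_1(m)=qQ_0(m)\,\frac{a+m}a,\qquad Q_2(m)=q^2Q_0(m)\,\frac{(a+m)^2-m}{a^2}.
$$

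Take $m=\lfloor a\rfloor+1$, so that $(a+m)^2-m=a^2+2am+m(m-1)\le4am$. By (A.6),

$$
e^{2/\sigma^2}-1\ge\frac m{(a+m)^2-m}\ge\frac1{4a}.
$$

For (c), nonexistence follows from (b) and the inequality $e^{4y}-1\ge4(e^y-1)$. For existence, note that $s^2\le5\sigma^2$, and that $A$ is increasing with $A(x)\ge\max(e^{-1/x},x-1)$. These bounds show that $A(310s^2)$ is at least the right side of (2.4) in both cases. ∎

### A.7 Proof of Proposition 5

Part (a) is the converse direction of Proposition 1. For (b), Poisson splitting shows that $M'$ and $M-M'$ are independent vectors of independent Poisson variables. Given $M'$, the set $\mathcal S$ is fixed.

For (c), realize (2.2) by deleting and adding spikes. Condition on the true totals and on the numbers of retained and false spikes in each window. The deletions do not depend on position, and the background rate is the same in every bin. So the reported spikes are independent and uniform within their windows. This conditional law depends only on the reported totals, which proves the claim. ∎

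### A.8 Proof of Theorem 2

The output in each bin will use only that bin's fluorescence. It therefore suffices to obtain error $O(e^{-L})$ in one bin, whose frames we label $1,\dots,h$. All implied constants are universal and do not depend on $C$. We may assume that $h\ge2$ and that $L$ exceeds a universal constant. We fix a small universal $\varepsilon_0>0$ and then take $C$ large. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

Let $Q$ be the target law (5.1). On $|\operatorname{Im}\theta|<\pi$, its moment generating function is

$$
G(\theta)=\exp\Big\{\sum_i\ell_i(\theta)z_i+b(e^\theta-1)\Big\},\qquad \ell_i(\theta)=\log(1-w_i+w_ie^\theta).
$$

We will estimate $G$ without bias on a rectangle $\Omega$, and then invert it.

- In case (a), let $\rho=L$, and let $n_0$ be an odd integer in $[10L,12L]$. Take $\Omega=\{|\operatorname{Re}\theta|\le L+1,\ |\operatorname{Im}\theta|\le\pi-\pi/n_0\}$, and let $\Omega^+$ be its $1/n_0$-neighborhood.
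- In case (b), let $\rho=7\sqrt{L/b}\le1/4$. Take $\Omega=\{|\operatorname{Re}\theta|\le2\rho,\ |\operatorname{Im}\theta|\le2\rho\}$, and let $\Omega^+$ be its $\rho$-neighborhood.

*Step 1: the exponent can be estimated accurately.* Let $d_i=\ell_i-\gamma\ell_{i+1}$, with $\ell_{h+1}=0$. Since $\ell_1=0$, summation by parts gives $\sum_id_iY_i=\sum_i\ell_iz_i+\sum_id_i\epsilon_i$. We claim that

$$
\sigma^2\sum_i|d_i(\theta)|^2=O\{1/(CL)\}\qquad(\theta\in\Omega^+). \tag{A.7}
$$

For $2\le i\le h$, we have $\ell_i=f(x_i)$, where $f(x)=\log(1+e^{x+\theta})-\log(1+e^x)$. The sequence $x_1,\dots,x_{h+1}$ rises from $-3L$ and falls back to $-3L$, in steps of at most $1/\delta$. By the Cauchy–Schwarz inequality,

$$
\sum_i|d_i|^2=O\Big(\delta^{-1}\!\int_{\mathbb R}|f'|^2+|f(-3L)|^2+h(1-\gamma)^2\sup|f|^2\Big).
$$

In case (a), write $\theta=\alpha+i\beta$ and $y=x+\alpha$. The term $e^{x+\theta}/(1+e^{x+\theta})$ in $f'$ differs from $1(y>0)$ by

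$$
O\Big\{\frac{e^{-|y|}}{\min(1,\,|y|+\pi-|\beta|)}\Big\}.
$$

Since $|\alpha|=O(L)$ and $1/(\pi-|\beta|)=O(L)$, we get $\int|f'|^2=O(L)$ and $\sup|f|\le\int|f'|=O(L)$. Also, $|f(-3L)|=O(e^{-2L})$ and $e^{-L}\le1/\delta$. So the left side of (A.7) is $O(L^2v)$.

In case (b), $|\theta|\le4\rho\le1$ and $|f'(x)|=O(\rho e^{-|x|})$. So the left side is $O(\rho^2v)=O(Lv/b)$. The hypotheses now give (A.7) in both cases.

*Step 2: a pilot estimate.* Draw $\epsilon'\sim\mathcal N(0,\sigma^2I)$. Given $z$, the vectors $Y^{(1)}=Y+\epsilon'$ and $Y^{(2)}=Y-\epsilon'$ are independent, each with noise variance $2\sigma^2$. Let

$$
g_k(\theta)=\sum_id_i(\theta)Y_i^{(k)}-\sum_i\ell_i(\theta)z_i .
$$

By (A.7) and Gaussian moment bounds, $\|g_k(\theta)\|_{2L}=O(C^{-1/2})$ on $\Omega^+$. The function $|g_1|^{2L}$ is subharmonic, so its supremum on $\Omega$ is at most $O(L^3)$ times its average over $\Omega^+$. By Markov's inequality, $\sup_\Omega|g_1|\le\varepsilon_0$ with probability at least $1-e^{-L}$.

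Let $\hat z$ be the first vector, in a fixed enumeration of $\mathbb N^h$, that satisfies

$$
\sup_\Omega\Big|\sum_id_iY_i^{(1)}-\sum_i\ell_i\hat z_i\Big|\le\varepsilon_0 .
$$

Take $\hat z=0$ if there is none. Define $\hat Q$ and $\hat G$ by replacing $z$ with $\hat z$. From now on, we condition on a value of $Y^{(1)}$ for which $\sup_\Omega|g_1|\le\varepsilon_0$. Then

$$
|\log(G/\hat G)|\le2\varepsilon_0\quad\text{on }\Omega. \tag{A.8}
$$

For real $t$, let $Q_t(m)=Q(m)e^{tm}/G(t)$, and define $\hat Q_t$ likewise. Each is the law of a sum of independent Bernoulli and Poisson variables. Such a law, with variance $V$, has the following standard properties.

- It is log-concave and obeys Bernstein's inequality.
- Its characteristic function is bounded by $e^{-V(1-\cos\beta)}\le e^{-V\beta^2/5}$ on $[-\pi,\pi]$.
- Its modes lie within one of its mean (Darroch, 1964, with the Poisson term obtained as a limit).
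- By Chebyshev's inequality, its largest probability is at least a constant times $(1+V)^{-1/2}$.

*Step 3: the tails.* Let $\mathcal A=\{m_-,\dots,m_+\}$ be the set of integers that are modes of $\hat Q_t$ for some $|t|\le\rho$. We claim that

$$
Q(\mathcal A^c)+\hat Q(\mathcal A^c)=O(e^{-L}). \tag{A.9}
$$

In case (a), $\hat Q(m)e^{L(m-m_+)}\le1$ for all $m$. This gives $\hat G(L-1)e^{-(L-1)(m_++1)}\le2e^{1-L}$.

In case (b), $(\log\hat G)''\ge b/2$ on $[-\rho,\rho]$, and $m_++1\ge(\log\hat G)'(\rho)$. This gives $\hat G(\rho)e^{-\rho(m_++1)}\le e^{-b\rho^2/4}\le e^{-L}$.

In either case, Markov's inequality and (A.8) bound the upper tails of both laws. The lower tails are handled in the same way.

*Step 4: stable inversion.* For $m\in\mathcal A$, choose $t\in[-\rho,\rho]$ such that $m$ is a mode of $\hat Q_t$. Let $V$ be the variance of $\hat Q_t$. Then

$$
\hat G(t)e^{-mt}=\hat Q(m)/\hat Q_t(m)=O\big(\sqrt{1+V}\big)\hat Q(m). \tag{A.10}
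$$

Apply Cauchy's estimates to (A.8). In case (a), the means of $Q_t$ and $\hat Q_t$ differ by at most one, as do their variances. In case (b), their variances differ by at most $4\varepsilon_0/\rho^2\le V/2$.

Define a symmetric measure $\omega$ as follows.

- In case (a) with $V\le10L$, it is the uniform probability measure on $\{2\pi k/n_0:|k|<n_0/2\}$.
- Otherwise, it is $\mathrm d\beta/(2\pi)$ on $[-\beta_0,\beta_0]$, with $\beta_0=\pi/2$ in case (a) and $\beta_0=\rho$ in case (b).

Fourier inversion against $\omega$ recovers both $Q_t(m)$ and $\hat Q_t(m)$ with error $O\{e^{-L}(1+V)^{-1/2}\}$. For the first choice, the error is at most the tilted mass at distance $n_0$ or more from $m$. Bernstein's inequality bounds this by $2e^{-2L}$. For the second choice, the error is at most $\int_{|\beta|>\beta_0}e^{-V\beta^2/10}\,\mathrm d\beta$, and $V\beta_0^2\ge20L$. For either choice, $\int e^{-V\beta^2/5}\,\mathrm d\omega=O\{(1+V)^{-1/2}\}$.

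Write $I_m(F)=\int F(t+i\beta)e^{-m(t+i\beta)}\,\omega(\mathrm d\beta)$. Combining these bounds with (A.8) and (A.10) gives

$$
\begin{gathered}
I_m(G)=Q(m)+O(e^{-L})\hat Q(m),\qquad I_m(\hat G)=\{1+O(e^{-L})\}\hat Q(m),\\
\int|\hat G(t+i\beta)|e^{-mt}\,\omega(\mathrm d\beta)=O\{\hat Q(m)\}.
\end{gathered} \tag{A.11}
$$

*Step 5: sampling.* The statistic

$$
\tilde G(\theta)=\exp\Big\{\sum_id_iY_i^{(2)}-\sigma^2\sum_id_i^2+b(e^\theta-1)\Big\}
$$

is unbiased for $G(\theta)$. Write $\tilde G/\hat G=e^\zeta$, where $\zeta=\log(G/\hat G)+g_2-\sigma^2\sum_id_i^2$. On $\Omega$, (A.7) and (A.8) give $\|\zeta\|_{2L}=O(\varepsilon_0+C^{-1/2})$ and $\|e^{|\zeta|}\|_{2L}=O(1)$. Since $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$,

$$
\|\tilde G/\hat G-1\|_L=O(\varepsilon_0+C^{-1/2}).
$$

Let $r_m=I_m(\tilde G)/\hat Q(m)-1$ for $m\in\mathcal A$, and let $r_m=0$ otherwise. These numbers are real because $\omega$ is symmetric. By (A.11) and Minkowski's inequality, $\|r_m\|_L\le1/(2e)$ for suitable $\varepsilon_0$ and $C$. Define

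$$
\bar r=\sum_m\hat Q(m)r_m,\qquad \tilde Q(m)=\hat Q(m)(1+r_m-\bar r).
$$

The numbers $\tilde Q(m)$ are computed from the data and sum to one. By (A.9) and (A.11),

$$
\sum_m\big|\hat Q(m)(1+\mathbb Er_m)-Q(m)\big|=O(e^{-L}).
$$

Hence $|\mathbb E\bar r|=O(e^{-L})$, and $\sum_m|\mathbb E\tilde Q(m)-Q(m)|=O(e^{-L})$.

The negative part of $1+x$ is at most $|x|^L$. So the expected negative mass of $\tilde Q$ is at most $\sup_m\|r_m-\bar r\|_L^L\le e^{-L}$. Draw $M$ from the normalized positive part of $\tilde Q$. This distribution differs from $\tilde Q$ in $\ell_1$ by at most twice the negative mass. The law of $M$ is therefore within $O(e^{-L})$ of $Q$.

Adding the failure probability from Step 2 and summing over the $J$ bins completes the proof. ∎
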